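\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Ft}{\mathbf{F}_2}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\di}{\mathrm{d_i}}
\newcommand{\db}{\mathrm{d_b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\newcommand{\step}[1]{\medskip\noindent{\bf\small Step #1.}}

\title{The stability of multiparameter barcodes}
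\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a bottleneck stability theorem for persistence modules in any number of parameters, with bounds independent of the number of summands. The summands may be intervals of arbitrary shape or, over the field with two elements, arbitrary modules of bounded pointwise dimension. They are supported in a fixed cube, and must not come arbitrarily close to splitting into two large pieces. For families of intervals closed under erosion this condition is necessary and sufficient: thin necks are the only obstruction to stability. For finite-dimensional families, such as convex polytopes with prescribed facet directions, the bound is linear. The proof rests on a counting theorem for matrices which are inverse to each other only locally.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

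The theory of persistence modules over the real line, as set out by Chazal, de~Silva, Glisse and Oudot~\cite{CdSGO}, has two halves. A module decomposes into indecomposables, and nearby modules have nearby decompositions. The first half survives in several parameters~\cite{BCB}. The second fails for a simple reason: an indecomposable may be very close to a direct sum of two large modules. An interval with a thin neck is an example.

This paper asks whether anything else can go wrong. Call a family of modules \emph{uniformly indecomposable} if its members stay away from such direct sums, even after extension of scalars. Our main result (Theorem~\ref{thm:main}) includes the following statement.

\begin{quote}\itshape
Let $\KK$ be a uniformly indecomposable family of modules over $\Rr^n$, supported in the unit cube and of bounded pointwise dimension. Suppose that the field is $\Ft$, or that the members of $\KK$ are interval modules. For every $\delta>0$ there is $\epsilon>0$ such that any two $\epsilon$-interleaved finite direct sums of members of $\KK$ have $\delta$-matched barcodes.
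\end{quote}

The content is that $\epsilon$ does not depend on the number of summands. The theorem also allows each module to have one further summand of a completely arbitrary kind. The proof has three ingredients.
\begin{itemize}
\item We attach a scalar to each shifted homomorphism between nearby indecomposables. An interleaving becomes a pair of matrices which are locally inverse to each other. The errors in their product point in a preferred direction.
\item The errors may run in cycles, so they need not be triangular in any ordering of the summands. We cover the space of summands by two regions, on each of which they are triangular. Two regions suffice even when that space is infinite-dimensional.
\item We count summands in each region, and compare the two counts along the wall between them by deforming one ordering into the other.
\end{itemize}

Some things are not achieved. The dependence of $\epsilon$ on $\delta$ is effective but in general very poor; we obtain a linear bound only under an additional hypothesis (Theorem~\ref{thm:lipschitz}). Over fields other than $\Ft$ we treat only intervals. Summands that are close to splitting are set aside, and we do not match their pieces.

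\bigskip\noindent{\bf Overview.}
Section~\ref{sec:modules} contains the algebra, and ends with the construction of the scalars. Section~\ref{sec:spaces} studies the geometry that they induce on a set of summands, and constructs the two regions. Section~\ref{sec:counting} proves the counting theorem. These last two sections make no reference to persistence. The stability theorem, its Lipschitz form and its converse are in section~\ref{sec:stability}. Section~\ref{sec:examples} applies them to particular families.

\bigskip\noindent{\bf Related Work.}
One-parameter stability goes back to Cohen-Steiner, Edelsbrunner and Harer~\cite{CEH}. The proof in~\cite{CdSGO} combines a local count, the box lemma, with an interpolation between the two modules. An example there shows that the local count is not enough by itself. In several parameters the interpolating modules leave the family under study, so something must take the place of interpolation. Here it is the counting theorem.

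Botnan and Lesnick~\cite{BL} observed that barcodes of interval decomposable modules are unstable, and proved stability for blocks. Bjerkevik~\cite{Bj1} proved stability for rectangles, with constant $2n-1$, and for some other special shapes; hooks are treated in~\cite{BOOS}. We take from~\cite{Bj1} the idea of verifying Hall's condition by a rank computation. That argument needs a single ordering of the summands which makes the errors triangular. For other families of intervals, Ali, Needham, Stefanou and Zhou~\cite{ANSZ} obtain stability in the Hausdorff distance, which ignores multiplicities.

For general summands, Bauer and Scoccola~\cite{BS} showed that indecomposables are dense. Bjerkevik~\cite{Bj2} showed that $\epsilon$-interleaved modules have a common refinement at scale $2m\epsilon$, where $m$ is the largest pointwise dimension of the \emph{whole} module. He conjectured a bound involving only the dimensions of the individual summands, and the survey~\cite{BBS} calls this one of the main open questions in persistence. Our theorem gives that independence from the number of summands, with a nonlinear modulus, for the families described above.

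\section*{Conventions}

The field is $\kk$, with algebraic closure $\bar\kk$. For $p\in\Rr^n$ and $a\in\Rr$ we write $p+a$ for $p+(a,\dots,a)$. A matrix entry $A_{vu}$ is thought of as going from $u$ to $v$. The diagonal projection onto a set $U$ of indices is written $1_U$.

\section{Uniformly Indecomposable Modules}\label{sec:modules}

An indecomposable has a local endomorphism ring. In this section we obtain a version of this fact for shifted endomorphisms, and use it to turn homomorphisms into scalars.

\subsection{Interleavings and matchings}

A {\bf module} is a functor $X$ from the poset $\Rr^n$ to vector spaces. For $a\ge0$, a homomorphism of {\bf degree} $a$ is a natural family of maps $X_p\to Y_{p+a}$. These form a vector space $\Hom^a(X,Y)$, and degrees add under composition. The structure maps define the shift $\tau^a\in\End^a(X)$, which commutes with every homomorphism.

We call $X$ an {\bf $a$-retract} of $Y$ if there are $f:X\to Y$ and $g:Y\to X$ of degree $a$ with $gf=\tau^{2a}$. If also $fg=\tau^{2a}$, the modules are {\bf $a$-interleaved}. The infimum of such $a$ is the interleaving distance $\di(X,Y)$. The {\bf size} of $X$ is
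\[
|X|=\di(X,0)=\inf\{a\mid \tau^{2a}=0 \text{ on } X\}.
\]
If $X$ is an $a$-retract of $Y$ then $|X|\le|Y|+a$. An $a$-retract of an $a'$-retract is an $(a+a')$-retract.

The {\bf barcode} of a pointwise finite-dimensional module is its multiset of indecomposable summands, which is well defined~\cite{BCB}. A {\bf $\delta$-matching} is a partial bijection between two barcodes in which matched summands are $\delta$-interleaved, and unmatched summands are $\delta$-interleaved with $0$. The infimum of such $\delta$ is the bottleneck distance $\db$. Taking direct sums gives $\di\le\db$.

An {\bf interval} is a nonempty order-convex set $I\subseteq\Rr^n$ in which any two points are joined by a sequence of points, each comparable with the next. The interval module $\kk_I$ is $\kk$ on $I$ and $0$ elsewhere, with identity maps inside $I$.

\subsection{Uniform indecomposability}

\begin{definition}
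A family $\KK$ of indecomposable modules is {\bf uniformly indecomposable} if for every $b>0$ there is $\gamma(b)\in(0,b]$ with the following property. Whenever $X\in\KK$ and $X\otimes\bar\kk$ is $\gamma(b)$-interleaved with a direct sum $Y\oplus Z$, we have $\min(|Y|,|Z|)\le b$.

We call $\KK$ {\bf admissible} if, in addition, there is an integer $r\ge1$ with $\dim X_p\le r$ for all $X\in\KK$ and all $p$, and either $\kk=\Ft$ or $\KK$ consists of interval modules. In the latter case we take $r=1$.
\end{definition}

For the rest of this section, fix an admissible family $\KK$ and numbers
\begin{equation}\label{eq:constants}
\sigma>0,\qquad 0<b\le\frac{\sigma}{14r},\qquad e=\frac{\gamma(b)}{r^3},\qquad R=\frac e8 .
\end{equation}
Let $\KK_\sigma$ consist of the members of $\KK$ of size greater than $\sigma$.

\subsection{Shifted endomorphisms}

We begin with a form of Fitting's lemma. The subquotient in the proof is Bjerkevik's pruning~\cite{Bj2}, carried out for a single endomorphism.

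\begin{lemma}\label{lem:fitting}
Let $X\in\KK$ and $f\in\End^a(X)$, where $ra\le\gamma(b)$. Then
\[
\tau^{5b}(f-\lambda\tau^a)^r=0
\]
for some $\lambda\in\bar\kk$.
\end{lemma}

\begin{proof}
We work over $\bar\kk$. Define a decreasing sequence of submodules by
\[
I^0=X,\qquad I^{j+1}_p=\{v\in X_p\mid fv\in\tau^aI^j_p\}.
\]
At each $p$, every term determines the next, so the sequence is constant from $I=I^r$ onwards. Likewise the increasing sequence
\[
K^0=0,\qquad K^{j+1}_p=\{v\in I_p\mid \tau^av\in fK^j_p\}
\]
is constant from $K=K^r$ onwards. By induction, $I^j$ contains the image of $\tau^{ja}$, and $K^j$ is killed by $\tau^{ja}$. Put $X'=I/K$. Then $\tau^{ra}$ induces maps $\alpha:X\to X'$ and $\beta:X'\to X$, which form an $ra$-interleaving.

For $v\in I_p$ there is $w\in I_p$ with $\tau^aw=fv$. This $w$ is unique modulo $K_p$, and lies in $K_p$ if $v$ does. So $v\mapsto w$ defines an endomorphism $F$ of $X'$ of degree zero, and $f\beta=\tau^a\beta F$.

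The generalised eigenspaces of $F$ decompose $X'$ as a direct sum. By uniform indecomposability, at most one of them has size greater than $b$. Let $\lambda$ be its eigenvalue, or any scalar if there is none. The other eigenspaces are killed by $\tau^{3b}$, so $\tau^{3b}(F-\lambda)^r=0$. Therefore
\[
\tau^{3b+2ra}(f-\lambda\tau^a)^r=\tau^{3b}(f-\lambda\tau^a)^r\beta\alpha=\tau^{3b+ra}\beta(F-\lambda)^r\alpha=0 .
\]
The lemma follows, since $ra\le b$.
\end{proof}

\begin{proposition}\label{prop:character}
For $X\in\KK_\sigma$ and $a\le e$ there are linear maps $\chi:\End^a(X)\to\kk$ with $\chi(\tau^a)=1$. They have the following properties, in which all composites are assumed to have degree at most $e$.
\begin{enumerate}
\item $\chi(gf)=\chi(g)\chi(f)$ for endomorphisms $f,g$ of $X$.
\item $\chi(gf)=\chi(fg)$ for $f:X\to Y$ and $g:Y\to X$, where $X,Y\in\KK_\sigma$.
\end{enumerate}
Moreover, if $\chi(f)\ne0$ then there is an endomorphism $f'$ with $ff'=f'f=\tau^{6b}$.
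\end{proposition}

\begin{proof}
Parametrise a diagonal line so that $X_{-\sigma}\to X_\sigma$ is nonzero. Put $w=\sigma/(2r)$, so that $w\ge7b$. For $t\in[\sigma/2,\sigma]$, the rank of $X_{-t}\to X_t$ is non-increasing in $t$ and lies in $\{1,\dots,r\}$. Hence it takes the same value at some $t$ and at $t+w$. Let $V\neq0$ be the image of $X_{-t}\to X_t$. Then $V$ is also the image of $X_{-t-w}$, and $\tau^w$ is injective on $V$.

If $f$ has degree $a\le w$, it follows that $fV\subseteq\tau^aV$. So there is a unique $f_V\in\End(V)$ with $\tau^af_V=f$ on $V$. We have $(\tau^a)_V=1$, and $(gf)_V=g_Vf_V$ when $gf$ has degree at most $w$.

If $ra\le\gamma(b)$, Lemma~\ref{lem:fitting} gives $(f_V-\lambda)^r=0$. Here $\lambda\in\kk$, because either $\kk$ is perfect or $\dim V=1$. Define $\chi(f)=\lambda$.

Consider the algebra generated by the $f_V$ with $f$ of degree at most $e$. It is spanned by products of at most $r^2$ generators. So each of its elements is $f_V$ for some $f$ of degree $r^2e=\gamma(b)/r$, and is a scalar plus a nilpotent. The algebra is therefore local with residue field $\kk$, and $\chi$ is the residue map. This gives linearity and (1).

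For (2), let $\lambda=\chi(gf)$ and $\mu=\chi(fg)$, and let $a$ be the degree of $gf$. Compose the identity $\tau^{5b}(gf-\lambda\tau^a)^r=0$ with $f$ on the left and $g$ on the right. This gives $\tau^{5b}(fg-\lambda\tau^a)^rfg=0$, in degree at most $7b\le w$. Hence $(\mu-\lambda)^r\mu=0$. By symmetry $(\lambda-\mu)^r\lambda=0$, and so $\lambda=\mu$.

For the last assertion, scale $f$ so that $\chi(f)=1$, and take
\[
f'=\tau^{6b-ra}\sum_{j=0}^{r-1}(\tau^a-f)^j\tau^{(r-1-j)a}.\qedhere
\]
\end{proof}

Two identities follow from (1) and (2). Let $f,f':X\to Y$ and $g,g':Y\to X$, and let $u$ be an endomorphism of $Y$. In total degree at most $e$,
\begin{align}
\chi(guf)&=\chi(u)\chi(gf),\label{eq:sandwich}\\
\chi(gf)\chi(g'f')&=\chi(g'f)\chi(gf').\label{eq:rankone}
\end{align}
For the second, apply the first to $g(fg')f'$.

\subsection{Leading coefficients}

For $X,Y\in\KK_\sigma$, let $\rho(X,Y)$ be the infimum of those $a<R$ for which there are $f:X\to Y$ and $g:Y\to X$ of degree $a$ with $\chi(gf)\ne0$. If there is no such $a$, put $\rho(X,Y)=R$. Proposition~\ref{prop:character}(2) and~\eqref{eq:sandwich} show that $\rho$ is a pseudometric. Clearly $\rho\le\di$.

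\begin{proposition}\label{prop:close}
If $\rho(X,Y)<R$ then $X$ and $Y$ are $6b$-interleaved.
\end{proposition}

\begin{proof}
Take $f,g$ of degree $a<R$ with $\chi(gf)=\chi(fg)\neq0$. There are $u,v$ with $ugf=\tau^{6b}$ and $fgv=\tau^{6b}$. Then $\tau^{6b}fug=fugfgv=\tau^{12b}$. So $\tau^{6b-a}f$ and $\tau^aug$ form a $6b$-interleaving.
\end{proof}

\begin{proposition}\label{prop:coeff}
For $\rho(X,Y)<R$ and $a\le2R$ there are linear maps $\Hom^a(X,Y)\to\kk$, written $f\mapsto[f]$, with the following properties.
\begin{enumerate}
\item If $X=Y$ then $[f]=\chi(f)$.
\item If $X,Y,Z$ are pairwise at distance less than $R$, and $f:X\to Y$ and $f':Y\to Z$ have degree at most $R$, then $[f'f]=[f'][f]$.
\end{enumerate}
\end{proposition}

\begin{proof}
A homomorphism of interval modules is given by a scalar at each point. Call it {\bf plain} if all these scalars are $0$ or $1$. When $\kk=\Ft$, call every homomorphism plain. Composites of plain maps are plain. For an interval module, $\chi$ is evaluation at one point. So in both cases $\chi$ takes only the values $0,1$ on plain maps.

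Naturality for a map of interval modules says that certain scalars are equal and certain others vanish. It is preserved if we replace every nonzero scalar by $1$. Thus, in both cases, a pair with $\chi(gf)\ne0$ can be replaced by a plain pair of the same degrees with $\chi(gf)=1$.

A {\bf reference} is a plain $g:Y\to X$ such that $\chi(gf_0)=1$ for some plain $f_0$, both of degree at most $2R$. References exist, and we define $[f]=\chi(gf)$.

Let $g'$ be another reference, with partner $f_0'$. By~\eqref{eq:rankone} we have $\chi(g'f_0)\chi(gf_0')=1$, so $\chi(g'f_0)=1$. A second application of~\eqref{eq:rankone}, to $f$ and $f_0$, gives $\chi(gf)=\chi(g'f)$. Thus $[f]$ does not depend on the reference.

The identity is a reference, which proves (1). For (2), choose references $g:Y\to X$ and $g':Z\to Y$ which, like their partners, have degree less than $R$. By~\eqref{eq:sandwich}, $gg'$ is a reference and $\chi(gg'f'f)=\chi(g'f')\chi(gf)$.
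\end{proof}

\begin{remark}
For general summands over a larger field, this argument gives (2) only up to a 2-cocycle with values in $\kk^\times$. That is the reason for the restriction on $\kk$.
\end{remark}

When $\rho(X,Y)<R$, define
\begin{equation}\label{eq:d}
d(X,Y)=\inf\{a\mid [f]\ne0\text{ for some }f\in\Hom^a(X,Y)\}.
\end{equation}
By Proposition~\ref{prop:coeff}, we have $\rho(X,Y)=\max(d(X,Y),d(Y,X))$, and $d$ satisfies the triangle inequality wherever its three terms are defined.

\section{Locally Directed Spaces}\label{sec:spaces}

We now keep only the functions $\rho$ and $d$, in units for which $R=20$.

\begin{definition}
A {\bf locally directed space} is a finite pseudometric space $(Z,\rho)$, with numbers $d(u,v)\ge0$ defined whenever $\rho(u,v)<20$, such that
\[
\rho(u,v)=\max(d(u,v),d(v,u)),\qquad d(u,w)\le d(u,v)+d(v,w)
\]
wherever the terms are defined. It has {\bf covering function} $\nu$ if, for every $\eta>0$, each open ball of radius $20$ is a union of at most $\nu(\eta)$ sets of diameter at most $\eta$.
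\end{definition}

The word `distance' refers to $\rho$. The relation $d(u,v)=0$ behaves like a partial order on each small ball, but globally it may have cycles.

Throughout this section and the next, $Z$ has covering function $\nu$. A {\bf constant} is a positive number depending only on $\nu$.

\subsection{Local potentials}

Let $\BB_o$ be the closed ball of radius $8$ about $o\in Z$.

\begin{lemma}\label{lem:potential}
There are constants $\omega(x)\le x$, for $x>0$, and functions $H_o:\BB_o\to[0,16]$, such that for $u,v\in\BB_o$:
\begin{enumerate}
\item $H_o(v)-H_o(u)\ge-d(u,v)$; in particular $H_o$ is 1-Lipschitz;
\item if $\rho(u,v)\ge x$ and $d(u,v)\le\omega(x)$, then $H_o(v)-H_o(u)\ge\omega(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge1$, choose $F_j\subseteq\BB_o$ with at most $\nu(2^{-j})$ points, such that every point of $\BB_o$ is within $2^{-j}$ of $F_j$. Put
\[
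H_o(u)=\sum_{j\ge1}\frac{2^{-j}}{|F_j|}\sum_{w\in F_j}d(u,w).
\]
The triangle inequality gives (1).

Given $x$, take $j$ with $2^{-j}\le x/4$. Put $\kappa=2^{-j}/\nu(2^{-j})$ and $\omega(x)=\kappa x/4$. The hypotheses of (2) force $d(v,u)\ge x$. Take $w\in F_j$ within $x/4$ of $u$. Then $d(v,w)-d(u,w)\ge x/2$, and this term has weight at least $\kappa$. Hence $H_o(v)-H_o(u)\ge\kappa x/2-d(u,v)\ge\omega(x)$.
\end{proof}

\subsection{The barrier lemma}

A {\bf $\theta$-chain} is a sequence $u_0,\dots,u_m$ such that
\[
\rho(u_i,u_{i+1})\le\theta\quad\text{for all }i,\qquad\sum_id(u_i,u_{i+1})\le\theta .
\]
It {\bf escapes} if $\rho(u_0,u_i)\ge1$ for some $i$. The next lemma provides a single function which oscillates along every escaping chain. It was suggested by cross-sections of flows, and by Bing's separators which contain no arcs~\cite{Bing}.

\begin{lemma}[Barrier lemma]\label{lem:barrier}
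There are a constant $\theta\le1$ and a function $h:Z\to[0,\theta]$ such that:
\begin{enumerate}
\item $h$ is 1-Lipschitz;
\item if $u,v,w$ are pairwise within $\theta$, and $d(u,v),d(v,w)\le a$, then
\[
h(v)\le\max(h(u),h(w))+a;
\]
\item every escaping $\theta$-chain contains a point with $h=0$ and a point with $h=\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a maximal set of {\bf centres} at pairwise distance greater than $1$. An open ball of radius $20$ contains at most $\nu(1)$ centres. So we can colour the centres with colours $1,\dots,\nu(1)$, in such a way that centres of the same colour are at least $20$ apart.

We stop each escaping chain at its first point at distance at least $1$ from $u_0$. Assign to it a centre $o$ within $1$ of $u_0$, and the colour of that centre. For $\theta\le1$ the chain lies within $3$ of $o$, and $d(u_i,u_j)\le\theta$ for all $i\le j$.

A {\bf tile} is a triple $\Gamma=(o,t,D)$, where $o$ is a centre, $t$ is a real number, and $D$ is a set of points within $3$ of $o$. Its thickenings are
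\[
\Gamma(\theta)=\{u\in D\mid |H_o(u)-t|\le\theta\}.
\]

\step1 {\it For $0\le j\le\nu(1)$ there are constants $x_j,\theta_j\le1$ and a finite family of tiles such that, for every $\theta\in(0,\theta_j]$:
\begin{itemize}
\item[(a)] the sets $\Gamma(\theta)$ of distinct tiles are at least $x_j$ apart;
\item[(b)] every escaping $\theta$-chain of colour at most $j$ meets one of these sets.
\end{itemize}}

For $j=0$, take no tiles and $x_0=\theta_0=1$. Given the family for $j$, put
\[
\mu=\tfrac14\min\big(\omega(1),\omega(x_j/2)\big),\qquad x_{j+1}=\tfrac18\omega(\mu/2),\qquad\theta_{j+1}=\min(\theta_j,x_{j+1}).
\]
Note that $x_{j+1}\le\mu/16\le x_j/128$. For each centre $o$ of colour $j+1$, let $D_o$ consist of the points within $3$ of $o$ which are at least $x_{j+1}$ away from $\Gamma(\theta_{j+1})$ for every old tile $\Gamma$. Add the tiles $(o,t,D_o)$, where $t$ runs over the multiples of $\mu$ in $[0,16]$.

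An old tile and a new tile satisfy (a) by the definition of $D_o$. Two new tiles with the same centre are at least $\mu-2\theta\ge x_{j+1}$ apart, since $H_o$ is 1-Lipschitz. Two new tiles with different centres are at least $14$ apart.

For (b), consider an escaping $\theta$-chain whose centre $o$ has colour $j+1$. Along it $H_o$ increases by at least $\omega(1)\ge4\mu$, in steps of at most $\theta$. So there are a multiple $t$ of $\mu$, a point $u$ of the chain, and a later point $v$, such that
\[
t\le H_o(u)\le t+\theta,\qquad t+\mu\le H_o(v)\le t+\mu+\theta.
\]
Then $\mu/2\le H_o(v)-H_o(u)<\omega(x_j/2)$, and Lemma~\ref{lem:potential} gives
\[
\mu/2\le\rho(u,v)<x_j/2.
\]
We are done if $u$ or $v$ lies in $D_o$. Otherwise each is within $x_{j+1}$ of $\Gamma(\theta_{j+1})$ for an old tile $\Gamma$. Since $x_j/2+2x_{j+1}<x_j$, it is the same tile for both. If $o'$ is its centre, then
\[
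H_{o'}(v)-H_{o'}(u)\le2\theta_{j+1}+2x_{j+1}<\omega(\mu/2).
\]
This contradicts Lemma~\ref{lem:potential}(2), and completes Step~1.

\step2 {\it Construction of $h$.}
Take the final family of tiles, with constants $x_*,\theta_*$, and put $\theta=\min(\theta_*,\omega(x_*/4)/4)$. For a tile $\Gamma=(o,t,D)$ with $\Gamma(\theta)\neq\emptyset$, and for $v\in\BB_o$, define
\[
h_\Gamma(v)=\max\Big(\min_{y\in\Gamma(\theta)}d(y,v),\ \min_{z\in\Gamma(\theta)}d(v,z)\Big).
\]
The {\bf lens} of $\Gamma$ is the set where $h_\Gamma<\theta$.

Suppose $v$ lies in the lens, and $y,z$ attain the two minima. Lemma~\ref{lem:potential}(1), applied to $y,v$ and to $v,z$, gives
\begin{equation}\label{eq:lens}
|H_o(v)-t|<2\theta.
\end{equation}
Thus $H_o(v)-H_o(y)<3\theta$, and Lemma~\ref{lem:potential}(2) gives $\rho(y,v)<x_*/4$. It follows that distinct lenses are more than $x_*/2>\theta$ apart, and that every point within $1$ of the lens lies in $\BB_o$.

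Let $h=h_\Gamma$ on the lens of $\Gamma$, and $h=\theta$ outside the lenses. Then $h\le h_\Gamma$ throughout $\BB_o$.

\step3 {\it Verification.}
Each $h_\Gamma$ is 1-Lipschitz, and (1) follows.

In (2) we may assume that $h(u),h(w)<\theta$. Then $u,w$ lie in the same lens. The first minimum in $h_\Gamma(v)$ is at most $h(u)+a$, and the second is at most $a+h(w)$.

An escaping $\theta$-chain meets some $\Gamma(\theta)$, where $h=0$. If $h<\theta$ along the whole chain, it stays in one lens. The potential of that lens then increases by at least $\omega(x_*/4)\ge4\theta$ from the first point to the last, contrary to~\eqref{eq:lens}. This proves (3).
\end{proof}

\subsection{The two regions}\label{subsec:regions}

Fix $\theta$ and $h$ as in the barrier lemma, and put
\[
c=\theta/100,\qquad Z_1=\{h<\theta\},\qquad Z_2=\{h>0\}.
\]
Given $\epsilon>0$, an {\bf arrow} $u\to v$ is a pair with $\rho(u,v)\le2c$ and $d(u,v)\le2\epsilon$. It is {\bf long} if $\rho(u,v)\ge c/2$. We construct a Lyapunov function, in the manner of Conley~\cite{Conley}, on each region.

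\begin{lemma}\label{lem:two}
There is an integer constant $K$ such that, if $\epsilon$ is below a certain constant, there are functions $\Phi_i:Z_i\to[0,K]$ for $i=1,2$ with
\[
\Phi_i(v)-\Phi_i(u)\ge\begin{cases}-1&\text{for every arrow $u\to v$ in $Z_i$,}\\ 11&\text{for every long arrow $u\to v$ in $Z_i$.}\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\ell=\lceil17/\omega(c/2)\rceil$ and $K=11\ell$. Suppose that $24\ell\epsilon\le\theta$ and $2\epsilon\le\omega(c/2)$.

A path of at most $12\ell$ arrows in $Z_i$ is a $\theta$-chain. By Lemma~\ref{lem:barrier}(3) it does not escape, so it lies in $\BB_{u_0}$, where $u_0$ is its first point. The potential $H_{u_0}$ gains at least $\omega(c/2)$ on each long arrow, and loses at most $1$ in total on the others. So the path has at most $\ell$ long arrows.

Give value $11$ to long arrows and $-1$ to the others. A path of exactly $12\ell$ arrows in $Z_i$ has total value at most $0$. By cutting into such blocks, we see that every path in $Z_i$ has value at most $K$. Let $\Phi_i(v)$ be the largest value of a path in $Z_i$ ending at $v$, the empty path included.
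\end{proof}

\section{The Counting Theorem}\label{sec:counting}

\subsection{Rank relative to a potential}

Let $\Phi$ be a real function on a finite set $W$. A matrix $N$ indexed by $W$ is {\bf $j$-raising} if $N_{vu}\ne0$ implies $\Phi(v)-\Phi(u)\ge j$. If $N$ is 1-raising then it is nilpotent, and $(1-N)^{-1}$ is 0-raising. For a square matrix $Q$ indexed by $W$, define
\[
\rk^\Phi(Q)=\min\{\rank(Q-N)\mid N\text{ is 1-raising}\}.
\]
Part (3) of the next lemma says that for an approximate idempotent this number hardly depends on $\Phi$.

\begin{lemma}\label{lem:rank}\leavevmode
\begin{enumerate}
\item $\rk^\Phi(Q)+\rk^\Phi(1-Q)\ge|W|$.
\item If $\Phi$ is defined on $S\sqcup W$, then $\rk^\Phi(1_S\oplus Q)\ge|S|+\rk^\Phi(Q)$.
\item Let $|\Phi_1-\Phi_2|\le K$, where $K$ is a positive integer. Suppose $Q-Q^2=N+L$, where $N$ is 2-raising for both $\Phi_1$ and $\Phi_2$. Then
\[
\rk^{\Phi_2}(Q)\le\rk^{\Phi_1}(Q)+2K\rank L.
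\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $N,N'$ are 1-raising, then the sum of $Q-N$ and $1-Q-N'$ is invertible.

(2) Let $N$ be 1-raising, with blocks $N_{ij}$. By taking a Schur complement,
\[
\rank\big((1_S\oplus Q)-N\big)=|S|+\rank\big(Q-N_{22}-N_{21}(1-N_{11})^{-1}N_{12}\big).
\]
The matrix subtracted from $Q$ on the right is 1-raising.

(3) Pass from $\Phi_1$ to $\Phi_2$ linearly, in $2K$ equal steps. Let $\Phi,\Phi'$ be consecutive functions. Then $|\Phi-\Phi'|\le1/2$, and $N$ is 2-raising for $\Phi$. Write $Q=Q_0+N_0$, where $\rank Q_0=\rk^\Phi(Q)$ and $N_0$ is 1-raising for $\Phi$. We have $Q(1-N_0)=Q-Q^2+QQ_0$, and hence
\[
Q=N(1-N_0)^{-1}+(L+QQ_0)(1-N_0)^{-1}.
\]
The first term is 2-raising for $\Phi$, so it is 1-raising for $\Phi'$. Thus $\rk^{\Phi'}(Q)\le\rk^\Phi(Q)+\rank L$.
\end{proof}

\subsection{The counting theorem}

\begin{theorem}[Counting theorem]\label{thm:counting}
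For every $\nu$ there is $\epsilon_0\in(0,1]$ with the following property. Let $Z=S\sqcup T$ be a locally directed space with covering function $\nu$, and let $S_0\subseteq S$. Let $A\in\kk^{T\times S}$ and $B\in\kk^{S\times T}$ satisfy:
\begin{itemize}
\item if $A$ or $B$ has a nonzero entry from $u$ to $v$, then $d(u,v)$ is defined and at most $\epsilon_0$;
\item $BA$ and $AB$ agree with the identity in every entry whose two indices are within $1$ of each other and within $1$ of $S_0$.
\end{itemize}
Then at least $|S_0|$ points of $T$ lie within $1$ of $S_0$.
\end{theorem}

We use the notation of section~\ref{subsec:regions}, and assume that $S_0\neq\emptyset$. Choose the constant $\epsilon=\epsilon_0$ so small that Lemma~\ref{lem:two} applies and
\begin{equation}\label{eq:eps}
\epsilon\le c/2,\qquad\lfloor\theta/(6\epsilon)\rfloor\ge4K.
\end{equation}

Let $\bar A,\bar B$ be obtained from $A,B$ by replacing with zero all entries between points more than $c$ apart.

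\begin{lemma}\label{lem:truncate}
Between points within $1$ of $S_0$, every nonzero entry of $\bar B\bar A-1$ or $\bar A\bar B-1$ lies along a long arrow.
\end{lemma}

\begin{proof}
It certainly lies along an arrow. Suppose that $\rho(s,s')<c/2$ and $B_{s't}A_{ts}\ne0$. The triangle inequality shows that $d(t,s)$ and $d(s',t)$ are at most $\epsilon+c/2\le c$. So neither factor has been removed. Hence $(\bar B\bar A)_{s's}=(BA)_{s's}$, which agrees with the identity. The other product is treated in the same way.
\end{proof}

For $0\le a\le6c$, define
\begin{gather*}
S(a)=\{s\in S\mid\rho(s,S_0)\le a\},\qquad T(a)=\{t\in T\mid\rho(t,S_0)\le a+c\},\\
D(a)=\{t\in T(a)\mid\rho(t,S_0)>a-c\}.
\end{gather*}
The main estimate bounds the excess of $S(a)$ over $T(a)$ in terms of the outer layer $D(a)$ alone.

\begin{proposition}\label{prop:flux}
$|S(a)|\le|T(a)|+\frac12|D(a)|$.
\end{proposition}

We prove this in section~\ref{subsec:continued}. First we deduce the theorem.

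\begin{proof}[Proof of Theorem~\ref{thm:counting}]
We show that $|S_0|\le|T(6c)|$. Write $D_1=D(3c)$ and $D_2=D(6c)$.

Suppose first that $|D_1|\le|D_2|$. Since $D_2$ is disjoint from $T(3c)$,
\[
|S_0|\le|S(3c)|\le|T(3c)|+|D_2|\le|T(6c)|.
\]

Now suppose that $|D_1|>|D_2|$. One of the two sets $D_1\cap Z_i$ has at least $|D_1|/2$ points. By Lemmas~\ref{lem:two} and~\ref{lem:truncate}, the principal submatrix of $\bar A\bar B$ on this set is the identity plus a 1-raising matrix. So it is invertible. It factors through the points $s\in S$ with $c<\rho(s,S_0)\le5c$, so there are at least $|D_1|/2$ such points. They lie in $S(6c)\setminus S_0$. Hence
\[
|S_0|+\tfrac12|D_1|\le|S(6c)|\le|T(6c)|+\tfrac12|D_2|,
\]
and again $|S_0|\le|T(6c)|$.
\end{proof}

\subsection{The counting theorem (continued)}\label{subsec:continued}

We cut $Z$ along a level set of $h$. The number of dimensions carried across this wall is the rank of a matrix $Q$ supported near it; compare Kitaev's flow of a banded matrix~\cite[Appendix~C]{Kitaev}. Each side measures that rank with its own potential, and Lemma~\ref{lem:rank}(3) reconciles the two measurements.

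\begin{proof}[Proof of Proposition~\ref{prop:flux}]
Write $S'=S(a)$, $T'=T(a)$ and $D=D(a)$. Let
\[
Y:\kk^{S'}\to\kk^{T'},\qquad X:\kk^{T'}\to\kk^{S'}
\]
be the corresponding submatrices of $\bar A$ and $\bar B$. Put $E=1-YX$. The nonzero entries of $X$, $Y$ and $E$ lie along arrows.

Every point of $T$ within $c$ of $S'$ lies in $T'$. Every point of $S$ within $c$ of $T'\setminus D$ lies in $S'$. By Lemma~\ref{lem:truncate}, the matrices
\begin{equation}\label{eq:errors}
XY-1\qquad\text{and}\qquad1_{T'\setminus D}E
\end{equation}
are therefore supported on long arrows.

Call a matrix {\bf negligible} if, for each nonzero entry from $u$ to $v$, there is a path from $u$ to $v$ of at most $10$ arrows, at least one of them long. Write $\equiv$ for equality modulo negligible matrices. Each error below arises from~\eqref{eq:errors} by deleting entries and multiplying by matrices supported on arrows, and none involves more than $10$ arrows.

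\step1 {\it Choice of the wall.}
The interval $[\theta/3,2\theta/3]$ contains $4K$ disjoint half-open intervals of length $2\epsilon$, by~\eqref{eq:eps}. So we can choose $\xi$ in this interval such that
\[
\Theta=\{v\in D\mid\xi\le h(v)<\xi+2\epsilon\}
\]
has at most $|D|/(4K)$ points. Partition $T'$ and $S'$ as follows:
\begin{gather*}
U=T'\cap\{h<\xi\},\qquad V=T'\cap\{h\ge\xi\},\\
S_1=S'\cap\{h<\xi-4c\},\qquad S_2=S'\cap\{h\ge\xi+4c\},\qquad W=S'\setminus(S_1\cup S_2).
\end{gather*}

A path of $10$ arrows stays within $20c$ of its first point, and $24c<\theta/3$. So such a path stays in $Z_1$ if it starts in $S_1\cup W$, and stays in $Z_2$ if it starts in $W\cup S_2$. By Lemma~\ref{lem:two}:
\begin{equation}\label{eq:raising}
\text{a negligible matrix indexed by $S_i\cup W$ is 2-raising for $\Phi_i$.}
\end{equation}

\step2 {\it An approximate idempotent.}
Let $P=X1_UY$. Substituting $YX=1-E$ gives
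\begin{align*}
P^2-P^3&=X1_U\,(E-E1_UE)\,1_UY\\
&=X1_U\,(E-E^2)\,1_UY+X1_U\,E1_VE\,1_UY.
\end{align*}
The first term is negligible, since $E-E^2=Y(1-XY)X$. In the second term, \eqref{eq:errors} allows us to replace $1_V$ by $1_{V\cap D}$, at a negligible cost.

An index $v\in V\cap D$ contributes to $1_UE1_{V\cap D}E1_U$ only if there are arrows $u\to v\to w$ with $u,w\in U$. Then Lemma~\ref{lem:barrier}(2) gives $h(v)<\xi+2\epsilon$, so $v\in\Theta$. Thus $P^2-P^3$ is congruent to a matrix of rank at most $|\Theta|$.

Put $\Pi=P^2$. The same is then true of $\Pi-\Pi^2=(P^2-P^3)(1+P)$.

\step3 {\it Localisation at the wall.}
An entry of $\Pi=X1_UYX1_UY$ is a sum over sequences of five points, with consecutive points within $c$. If either end lies in $S_1$, both points of $T'$ in the sequence lie in $U$, and the entry equals that of $(XY)^2\equiv1$. If either end lies in $S_2$, both points lie in $V$, and the entry is zero. Hence
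\begin{equation}\label{eq:blocks}
\Pi\equiv1_{S_1}\oplus Q\oplus0_{S_2},
\end{equation}
where $Q$ is the principal submatrix of $\Pi$ on $W$.

By Step~2, $Q-Q^2$ is the sum of a negligible matrix and a matrix of rank at most $|\Theta|$. From~\eqref{eq:raising} and Lemma~\ref{lem:rank}(3),
\begin{equation}\label{eq:compare}
\rk^{\Phi_2}(Q)\le\rk^{\Phi_1}(Q)+\tfrac12|D|.
\end{equation}

\step4 {\it Counting on each side.}
The matrix $\Pi$ has rank at most $|U|$. Restrict~\eqref{eq:blocks} to $S_1\cup W$, and use~\eqref{eq:raising} and Lemma~\ref{lem:rank}(2). This gives
\[
|U|\ge\rk^{\Phi_1}(1_{S_1}\oplus Q)\ge|S_1|+\rk^{\Phi_1}(Q).
\]
On the other side,
\[
1-\Pi=(1-P)(1+P)\equiv X1_VY(1+P),
\]
and the last matrix has rank at most $|V|$. Restricting to $W\cup S_2$ gives
\[
|V|\ge|S_2|+\rk^{\Phi_2}(1-Q).
\]
Add the two inequalities, and apply~\eqref{eq:compare} and Lemma~\ref{lem:rank}(1):
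\[
|T'|\ge|S_1|+|S_2|+|W|-\tfrac12|D|=|S'|-\tfrac12|D|.\qedhere
\]
\end{proof}

\section{The Stability Theorem}\label{sec:stability}

\subsection{The stability theorem}

\begin{theorem}[Stability theorem]\label{thm:main}
Let $\KK$ be an admissible family of modules supported in $[0,1]^n$. For every $\delta>0$ there is $\epsilon>0$, depending only on $n$, $r$, $\gamma$ and $\delta$, with the following property. Suppose that
\[
M=G\oplus\bigoplus_iX_i,\qquad M'=G'\oplus\bigoplus_jX'_j
\]
are $\epsilon$-interleaved, where the sums are finite, $X_i,X_j'\in\KK$, and $G,G'$ are arbitrary modules. Then there is a partial bijection between the $X_i$ and the $X'_j$ such that:
\begin{itemize}
\item matched summands are $\delta$-interleaved;
\item each unmatched $X_i$ or $X_j'$ is a $\delta$-retract of $G$ or of $G'$.
\end{itemize}
\end{theorem}

When $G=G'=0$ the conclusion is a $\delta$-matching. Since $\di\le\db$, we obtain:

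\begin{corollary}\label{cor:uniform}
On finite direct sums of members of $\KK$, the interleaving distance and the bottleneck distance are uniformly equivalent.\qed
\end{corollary}

The cube is used only to bound covering numbers. We isolate that step, so as to use the rest of the argument twice.

\begin{proposition}\label{prop:general}
Let $\KK$ be any admissible family and let $\delta>0$. Put $\sigma=\delta/2$, and choose $b,R$ as in~\eqref{eq:constants}. Suppose that, for all $X\in\KK_\sigma$ and $\eta>0$, the set
\[
\{Y\in\KK\mid\di(X,Y)\le6b\}
\]
is a union of at most $\nu(\eta)$ sets of $\di$-diameter at most $\eta R/20$. Then the conclusion of Theorem~\ref{thm:main} holds with $\epsilon=\epsilon_0R/20$, where $\epsilon_0$ is the constant of Theorem~\ref{thm:counting} for $\nu$.
\end{proposition}

\begin{proof}
Let $\phi:M\to M'$ and $\psi:M'\to M$ be the interleaving maps. Call $X_i$ or $X'_j$ {\bf essential} if it is a $\delta$-retract of neither $G$ nor $G'$. An essential summand has $\tau^{2\delta}\ne0$, and so has size at least $\delta$.

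\step1 {\it The space and the matrices.}
Let $S$ index the $X_i$ of size greater than $\sigma$, and let $T$ index the $X'_j$ of size greater than $\sigma$. Write $X_u$ for the summand indexed by $u\in Z=S\sqcup T$.

Equip $Z$ with $\rho$ and with the function $d$ of~\eqref{eq:d}. In units of $R/20$, this is a locally directed space. It has covering function $\nu$, by Proposition~\ref{prop:close} and the inequality $\rho\le\di$. Define
\[
A_{ts}=[\phi_{ts}],\qquad B_{st}=[\psi_{st}]
\]
when $\rho(s,t)<R$, and let the other entries be zero. The first hypothesis of the counting theorem holds by the definition of $d$.

\step2 {\it The matrices are locally inverse.}
Let $S_0\subseteq S$ be a set of essential summands. Let $s,s'\in S$ be within $R/20$ of each other and of $S_0$. The component of $\psi\phi=\tau^{2\epsilon}$ from $s$ to $s'$ gives
\begin{equation}\label{eq:component}
\sum_Y[\psi_{s'Y}\phi_{Ys}]=\begin{cases}1&\text{if }s=s',\\0&\text{otherwise,}\end{cases}
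\end{equation}
where $Y$ runs over $G'$ and all the $X'_j$.

Suppose that the term for $Y$ is nonzero. Choose $g:X_{s'}\to X_s$ of degree $R/10$ with $[g]\ne0$. Then
\[
\chi(g\,\psi_{s'Y}\phi_{Ys})\ne0,
\]
and this endomorphism has degree at most $R/5$. By the last assertion of Proposition~\ref{prop:character}, $X_s$ is a $6b$-retract of $Y$. By Proposition~\ref{prop:close}, some essential summand is then a $12b$-retract of $Y$. Since $12b<\sigma$, it follows that $Y$ is not the summand $G'$, and that $|Y|\ge\delta-12b>\sigma$.

Thus $Y=X_t$ for some $t\in T$. The displayed inequality shows that $\rho(s,t)\le R/5$, and so $\rho(s',t)\le R/4$. By Proposition~\ref{prop:coeff}, the term equals $B_{s't}A_{ts}$. Conversely, if $B_{s't}A_{ts}\neq0$, the same proposition shows that it equals the term for $X_t$.

The left side of~\eqref{eq:component} is therefore $(BA)_{s's}$. The argument for $AB$ is the same, with $Y$ running over $G$ and the $X_i$. This verifies the second hypothesis.

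\step3 {\it The matching.}
Join $s\in S$ to $t\in T$ when $\rho(s,t)\le R/20$. By the counting theorem, every set $S_0$ of essential summands has at least $|S_0|$ neighbours. Hall's theorem gives a matching which covers the essential points of $S$. By symmetry there is one which covers the essential points of $T$.

In a bipartite graph, if a set of vertices on one side and a set on the other can each be covered by a matching, then a single matching covers both~\cite{MD}. Its pairs are $6b$-interleaved by Proposition~\ref{prop:close}, and hence $\delta$-interleaved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lfloor p\rfloor$ denote the result of rounding $p$ down to the grid of mesh $\eta$. A module $X$ is $\eta$-interleaved with $p\mapsto X_{\lfloor p\rfloor}$. For $X\in\KK$, the number of possibilities for the latter module is bounded, up to isomorphism, in terms of $n$, $r$ and $\eta$. Indeed it is described by boundedly many matrices of bounded size, with entries $0$ and $1$.

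So for every $\eta$, the family $\KK$ is a union of boundedly many sets of diameter at most $2\eta$. Apply Proposition~\ref{prop:general} with $b=\sigma/(14r)$.
\end{proof}

\subsection{Lipschitz stability}

If the hypotheses are the same at every scale, then so is the conclusion. No bound on the supports is needed.

\begin{theorem}\label{thm:lipschitz}
Let $\KK$ be admissible. Suppose that there are $C\ge1$ and a function $\nu'$ such that:
\begin{enumerate}
\item one can take $\gamma(b)=b/C$;
\item for $X\in\KK$, $0<x\le|X|/C$ and $\eta>0$, the closed $\di$-ball in $\KK$ of radius $x$ about $X$ is a union of at most $\nu'(\eta)$ sets of diameter at most $\eta x$.
\end{enumerate}
Then there is $C'$, depending only on $r$, $C$ and $\nu'$, such that
\[
\di(M,M')\le\db(M,M')\le C'\,\di(M,M')
\]
for all finite direct sums $M,M'$ of members of $\KK$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:general} with $b=\sigma/(14rC)$. Then $6b\le|X|/C$ for $X\in\KK_\sigma$, and the ratios of $\delta$, $b$ and $R$ depend only on $r$ and $C$. So one function $\nu$ serves for all $\delta$, and $\epsilon$ is a fixed multiple of $\delta$.
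\end{proof}

\subsection{The converse}

Some hypothesis of our kind is unavoidable. If an indecomposable $X$ is close to a sum of two indecomposables of size greater than $b$, then one of the two must go unmatched, and the bottleneck distance is at least $b$. For intervals we can give an exact geometric criterion.

The {\bf erosion} of an interval $I$ is
\[
I^a=\{p\mid p-a\in I\text{ and }p+a\in I\}.
\]
It is the set of centres of the cubes of side $2a$ contained in $I$. It is order-convex, and its components under comparability are intervals. The direct sum $\kk_{I^a}$ of their interval modules is the $a$-smoothing of $\kk_I$ in the sense of~\cite{CdSGO}, and is $a$-interleaved with $\kk_I$.

A family $\II$ of intervals has {\bf no thin necks} if for every $b>0$ there is $a\in(0,b]$ such that, for all $I\in\II$, the set $I^b$ meets at most one component of $I^a$.

\begin{theorem}\label{thm:necks}
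Let $\II$ be a family of intervals in $[0,1]^n$, and let $\kk$ be any field. Consider the statements:
\begin{enumerate}
\item $\II$ has no thin necks;
\item the modules $\kk_I$, for $I\in\II$, are uniformly indecomposable;
\item $\di$ and $\db$ are uniformly equivalent on finite direct sums of these modules.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If $\II$ contains all components of erosions of its members, the three statements are equivalent.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Take $a$ for $b$ as in the definition, and work over $\bar\kk$. Let $\phi,\psi$ be an $a$-interleaving between $\kk_I$ and $Y\oplus Z$. Put $f=\psi\pi_Y\phi$ and $g=\psi\pi_Z\phi$, where $\pi_Y,\pi_Z$ are the projections. Then $f+g=\tau^{2a}$ and $fg=0$.

For $p\in I^a$, consider the scalar by which $f$ maps the space at $p-a$ to the space at $p+a$. By naturality it is constant on components, so it has a single value $\lambda$ on $I^b$. If $I^{b+a}\ne\emptyset$, then $fg=0$ gives $\lambda(1-\lambda)=0$, and after exchanging $Y,Z$ we may assume that $\lambda=0$. Whether or not $I^{b+a}$ is empty, we now have $\tau^bf\tau^b=0$. Hence
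\[
\tau^{2b+4a}\pi_Y=\phi\,\tau^{2b}f\,\psi=0,
\]
and $|Y|\le b+2a\le3b$. So we may take $\gamma(3b)=a$.

$(2)\Rightarrow(3)$ is Corollary~\ref{cor:uniform}.

$(3)\Rightarrow(1)$. Suppose that for some $b$ there are arbitrarily small $a<b/2$ and $I\in\II$ such that $I^b$ meets two components of $I^a$. Both have size at least $b-a$. Only finitely many components have size greater than $a$, since each contains a cube of side $2a$. Let $M'$ be the direct sum of their modules. Then $\di(\kk_I,M')\le2a$, whereas $\db(\kk_I,M')\ge b-a$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Convex intervals and cyclic modules}

Let $I$ be an interval which is convex in the Euclidean sense. The segment between two points of $I^b$ lies in $I^b$, and is covered by overlapping cubes contained in $I^{b/2}$. So convex intervals have no thin necks, with $a=b/2$.

If $I$ has a least element $p$, then every nonempty $I^a$ has least element $p+a$, and is connected. These intervals are the supports of the modules with one generator. The same applies to intervals with a greatest element, which include all upsets of the cube.

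By Theorem~\ref{thm:necks}, barcodes are uniformly stable for direct sums of intervals of these three kinds in the cube, mixed in any way and over any field.

\subsection{Polytopes}

Fix vectors $v_1,\dots,v_m$ of $\ell^1$-norm $1$, each with all coordinates non-negative or all non-positive. Let $\II$ consist of the nonempty bounded sets
\[
I=\{p\in\Rr^n\mid\langle v_i,p\rangle<t_i\text{ for all }i\},
\]
where we normalise by $t_i=\sup_I\langle v_i,\cdot\rangle$. These are convex intervals, and $I^a$ is obtained by lowering each $t_i$ by $a$.

\begin{corollary}
There is $C'$, depending only on $v_1,\dots,v_m$, such that $\db\le C'\di$ on finite direct sums of the modules $\kk_I$ with $I\in\II$.
\end{corollary}

\begin{proof}
We check the hypotheses of Theorem~\ref{thm:lipschitz} with $C=6$. The first follows from convexity and the proof of $(1)\Rightarrow(2)$ above, which did not use the cube.

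Suppose that $\di(\kk_I,\kk_J)\le x\le|\kk_I|/6$. Then $I^{2x}\subseteq J$ and $J^{2x}\subseteq I$, and both erosions are nonempty. By Hoffman's bound~\cite{Hoffman}, the distance from a point to a nonempty polyhedron is at most $C_0$ times its largest violation of the defining inequalities, where $C_0$ depends only on the normals. So the parameters $t_i$ of $I$ and $J$ differ by at most $2C_0x$.

Conversely, suppose that the parameters differ by at most $a$. Write $I=U\cap D$ and $J=U'\cap D'$, where the upsets $U,U'$ are defined by the non-positive $v_i$ and the downsets $D,D'$ by the others. Translation by $a$ carries $U$ into $U'$ and $U\setminus D$ into $U'\setminus D'$, and vice versa. It therefore induces an $a$-interleaving. The second hypothesis follows by subdividing a cube of side $4C_0x$ in $\Rr^m$.
\end{proof}

The coordinate vectors and their negatives give rectangles, for which~\cite{Bj1} has a much better constant.

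\subsection{Summands of higher dimension}

Let $\kk=\Ft$, and fix $r$ and $s>0$. Consider all modules $X$ in the cube, of pointwise dimension at most $r$, which remain indecomposable over $\bar\kk$ and have a presentation on a finite product grid with spacing at least $s$. The grid may depend on $X$.

For $a<s$, the map $X_p\to X_{p+a}$ is invertible at each grid point $p$. So multiplication by $\tau^a$ identifies $\End^0(X)$ with $\End^a(X)$, and the same holds over $\bar\kk$. Suppose that $X\otimes\bar\kk$ is $a$-interleaved with $Y\oplus Z$, where $4a<s$. Then $\psi\pi_Y\phi=\tau^{2a}u$ for an idempotent $u$. This is $0$ or $1$, and so $Y$ or $Z$ has size at most $2a$.

The family is therefore admissible. It remains so when we add the convex and cyclic intervals above, since a finite union of admissible families over $\Ft$ is admissible. Theorem~\ref{thm:main} applies to the whole collection, and needs no classification of its members.

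\subsection{Staircases}

When a single potential is available the barrier lemma is not needed, and the modulus can be made explicit. Call $U\subseteq\Rr^n$ a {\bf staircase} if it is the upset generated by a nonempty finite subset of $[0,1]^n$. For sums of planar staircases over a finite field, computing $\di$ is NP-hard~\cite{BBK}. The following proof is the argument of~\cite{Bj1}, with volume as the potential.

\begin{proposition}
Two $\epsilon$-interleaved finite direct sums of staircase modules, where $\epsilon>0$, are $\delta$-matched for $\delta=\epsilon+2(2n\epsilon)^{1/n}$.
\end{proposition}

\begin{proof}
The space $\Hom^a(\kk_U,\kk_{U'})$ is $\kk$ if $U+a\subseteq U'$, and is zero otherwise. So the interleaving consists of mutually inverse square matrices $A,B$. Any two staircase modules are 1-interleaved, so we may assume that $\delta<1$. Put $H(U)=\vol(U\cap[0,2]^n)$.

Suppose that $B_{s't}A_{ts}\ne0$, and that the summands $s,t$ are not $\delta$-interleaved. Then $U_t$ has a generator $p$ with $p+\delta\notin U_s$. The staircase $U_{s'}$ contains both $U_s+2\epsilon$ and the cube $[p+\epsilon,p+\delta]$, and these are disjoint. Hence
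\[
H(U_{s'})-H(U_s)\ge(\delta-\epsilon)^n-2^nn\epsilon>0.
\]

Let $S_0$ be a set of summands of the first module. Let $T_0$ consist of the summands of the second which are $\delta$-interleaved with a member of $S_0$. The product $B_{S_0T_0}A_{T_0S_0}$ differs from the identity by a matrix which strictly raises $H$. So it is invertible, and $|T_0|\ge|S_0|$. Hall's theorem gives a perfect matching.
\end{proof}

\end{document}
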